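# A short proof of uniqueness and Hölder stability for Glimm–Lax solutions with Sobolev data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Faile and Krupa proved that Glimm–Lax solutions of a genuinely nonlinear $2\times2$ system with data in $W^{s,p}_{\rm loc}$ are unique and Hölder stable in $L^1$, with exponent close to $1$. We derive this theorem directly from the standard small-BV theory, using neither their weak–BV estimate nor the stability estimate of Bressan, Marconi and Vaidya. One Lagrangian change of variables removes the mixed quadratic terms of the flux. In the new variables, Kruzhkov's inequality holds up to a small error.

## 1. Introduction

Consider
$$u_t+f(u)_x=0,\qquad u(t,x)\in\mathbb R^2. \tag{1}$$
We assume that $f$ is $C^4$ near a state $d$, that $f'(d)$ has eigenvalues $\Lambda_1<\Lambda_2$, and that both fields are genuinely nonlinear. Near $d$ there is then a $C^2$ entropy pair $(\eta,q)$ with $\nabla^2\eta>0$ [11, §9.3]. Fix such a pair, a constant $C_0$, and any speed $c>\max_i|\Lambda_i|$.

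Let $\mathcal G(\varepsilon)$ be the set of weak solutions on $(0,\infty)\times\mathbb R$ such that $\eta(u)_t+q(u)_x\le0$ and
$$|u-d|\le\varepsilon,\qquad \mathrm{TV}(u(t);I)\le\varepsilon+C_0|I|/t \tag{2}$$
for all $t>0$ and all intervals $I$. By (1) and (2), we may take $t\mapsto u(t)$ locally Lipschitz from $(0,\infty)$ into $L^1_{\rm loc}$. We say that $u$ has datum $u^0$ if the equation and the entropy inequality hold with the usual initial terms.

Glimm and Lax [8] constructed such a solution, with $\varepsilon=C_0\sqrt{\epsilon_1}$ and a suitable $C_0$, whenever $\|u^0-d\|_\infty\le\epsilon_1$ and $\epsilon_1$ is small.

**Theorem 1.** *Let $s>0$, $p\in[1,\infty]$ and $0<\theta<1$. There is $\varepsilon>0$ such that for all $M_0,R,T>0$ there is $K$ with the following property. If $u,v\in\mathcal G(\varepsilon)$ have data $u^0,v^0$ of norm at most $M_0$ in $W^{s,p}(-R-cT,R+cT)$, then*
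$$\|u(t)-v(t)\|_{L^1(-R,R)}\le K\|u^0-v^0\|_{L^1(-R-ct,R+ct)}^{\theta},\qquad 0\le t\le T.$$
*In particular, a datum in $W^{s,p}_{\rm loc}$ has at most one solution in $\mathcal G(\varepsilon)$.*

This is the main theorem of Cheng, Faile and Krupa [6, Theorem 1.1]. Their class $GL(\epsilon_1)$ lies in $\mathcal G(C_0\sqrt{\epsilon_1})$, and their "speed of information" is an admissible $c$.

The difficulty lies in the next estimate. For an interval $J$, write $J^r=J+[-r,r]$.

**Theorem 2.** *For every $\beta>0$ there are $\varepsilon,K>0$ such that for all $u,v\in\mathcal G(\varepsilon)$, all bounded intervals $J$ and all $0<\tau\le t$,*
$$\|u(t)-v(t)\|_{L^1(J)}\le K(t/\tau)^\beta\,\|u(\tau)-v(\tau)\|_{L^1(J^{c(t-\tau)})}.$$

### Previous proofs

A Lipschitz constant of order $\tau^{-\beta}$ is due to Bressan, Marconi and Vaidya [5, §§2–7]; see also [6, Proposition 2.1]. They follow the shifts of fronts along homotopies of approximate solutions. To capture the cancellations that occur when the two families cross, they prove a sharp estimate for Temple systems, construct a Temple approximation of (1), and compare the two systems.

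The proof in [6] combines that estimate with an algebraic rate for $u(\tau)\to u^0$. The rate comes from a weak–BV stability theorem, proved by $a$-contraction with shifts. A remark in [6, §2.3] notes that weak–strong stability against solutions with mollified data could be used instead. That remark together with [5] is the shortest earlier route I know.

### What is new

The contribution is a short proof of both parts.

1. A Lagrangian change of variables gives a flux $g$ with $\partial_1\partial_2g(0)=0$ (§4). Crossings of the two families then have a small coefficient, so no cancellation has to be tracked.
2. For such a flux, an explicit distance satisfies Kruzhkov's inequality up to a second-order error (§5). Comparing solutions along particle paths then gives Theorem 2 (§6). No homotopy or Temple system is needed.
3. The rate for $u(\tau)\to u^0$ follows by comparing $u$ with constants (§3). No auxiliary solution is needed.

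Several ideas are borrowed. The Euler–Lagrange equivalence for weak solutions is Wagner's [12]. Decomposing $u-v$ by the averaged matrix follows Hu and LeFloch [9]. The weights in §5 are localized versions of those of Liu and Yang [10, 4]. The covering in §3 is used for BV data in [3, Lemma 2.2].

## 2. Conventions and standard tools

After an affine change of unknown, and subtracting a constant from $f$, we may assume
$$d=0,\qquad f(0)=0,\qquad f'(0)=\Lambda=\mathrm{diag}(\Lambda_1,\Lambda_2),\qquad \partial_i^2f_i(0)=2. \tag{3}$$
The last normalization uses genuine nonlinearity. We also take $\eta(0)=0$ and $\nabla\eta(0)=0$.

Fix speeds $\max|\Lambda_i|<c_0<c_1<c$. The constants $C$ and $O(\cdot)$ depend only on the system, on $C_0$ and on these speeds. The number $\varepsilon$ is always small.

We use four standard facts. They hold near $0$ for any flux $g$ satisfying our hypotheses and (3).

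**(A) Relative entropy with a constant** (Dafermos, DiPerna; see [7, Ch. 5]). For a small entropy solution $u$, a small constant $k$, and $0\le t_0\le t$,
$$\int_I|u(t)-k|^2\,dx\le C\int_{I^{c_0(t-t_0)}}|u(t_0)-k|^2\,dx.$$
Indeed, the entropy $\eta(u)-\eta(k)-\nabla\eta(k)(u-k)$ is comparable to $|u-k|^2$, and its flux is at most $c_0$ times it in absolute value. Integrate its entropy inequality over a trapezoid.

**(B) The small-BV semigroup** [1, Chs. 7–9]. There is a semigroup $S_t$ of entropy solutions with small variation, defined on a domain containing all $L^1$ functions of sufficiently small variation. It is $L^1$-Lipschitz in time, resolves jumps by Lax's solution of the Riemann problem, and satisfies
$$\|S_tw-S_tw'\|_{L^1(I)}\le C\|w-w'\|_{L^1(I^{c_0t})}.$$

**(C) Front tracking** [1, Chs. 7–8]. Let $w$ have compact support and $\mathrm{TV}(w)\le\kappa$, with $\kappa$ small. Then $S_tw$ is the $L^1$ limit, as $\nu\to0$, of piecewise constant functions $u$ with finitely many straight fronts and variation $O(\kappa)$. They may be started from samples of $w$ on fine grids, and they have the following properties.

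- Non-physical fronts have bounded speed and total strength at most $\nu$.
- Every other front is a *$k$-front*, $k\in\{1,2\}$. It is a shock, or a rarefaction of strength at most $\nu$. Its strength $\sigma$, speed $\xi$ and jump $[u]=u^+-u^-$ satisfy
$$[u]=\mp\sigma(e_k+O(\kappa)),\qquad [g(u)]-\xi[u]=O(\nu\sigma),\qquad \xi=\lambda_k(u^-,u^+)+O(\nu),$$
with the minus sign for shocks. Here $\lambda_k(u,v)$ is the $k$th eigenvalue of $A(u,v)=\int_0^1g'(v+z(u-v))\,dz$.
- When fronts of strengths $\sigma',\sigma''$ interact, the total strength of $k$-fronts increases by at most $C\sigma'\sigma''$. The sum of these increases over all interactions is $O(\kappa^2)$.

**(D) Small-BV uniqueness** (Bressan and Guerra [3]; see also [2]). Let $u$ be a small entropy solution, continuous from $[0,h]$ into $L^1_{\rm loc}$. Let $I$ be a bounded open interval such that $u(t)\mathbf 1_I$ has sufficiently small variation for all $t\in[0,h]$. Then
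$$u(t)=S_t(u(0)\mathbf 1_I)\quad\text{on }I_t:=\{x:[x-c_0t,x+c_0t]\subset I\}.$$
The statement in [3] is on the whole line, so the appendix proves this local form.

Iterating (B) and (D) gives Theorem 2 only with some fixed large exponent, as observed in [5, §3]. The task is to make the exponent small.

## 3. Theorem 2 implies Theorem 1

Let $\mu=\frac12\min(s,1)$ and $\Omega=(-R-cT,R+cT)$. In this section, $K$ may depend on all the parameters of Theorem 1. The embedding $W^{s,p}(\Omega)\subset W^{\mu,1}(\Omega)$ gives
$$\iint_{\Omega\times\Omega}\frac{|u^0(x)-u^0(y)|}{|x-y|^{1+\mu}}\,dx\,dy\le K.$$

Let $0<\tau\le\min(t,R)$ and $J=(-R,R)^{c(t-\tau)}$. For an interval $I\subset J$ of length $\tau$, apply (A) with $k=u^0(y)$ and average over $y\in I$. Since $u^0$ is bounded,
$$\int_I|u(\tau)-u^0|^2\le\frac C\tau\int_I\int_{I^{c\tau}}|u^0(x)-u^0(y)|^2\,dx\,dy\le C\tau^\mu\int_I\int_\Omega\frac{|u^0(x)-u^0(y)|}{|x-y|^{1+\mu}}\,dx\,dy.$$
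Cover $J$ by such intervals with multiplicity at most two. Summing and using Cauchy–Schwarz gives $\|u(\tau)-u^0\|_{L^1(J)}\le K\tau^{\mu/2}$. The same holds for $v$.

Put $\delta=\|u^0-v^0\|_{L^1(-R-ct,R+ct)}$. Theorem 2 with $\beta=(1-\theta)\mu/2$ gives
$$\|u(t)-v(t)\|_{L^1(-R,R)}\le K(t/\tau)^\beta(\delta+\tau^{\mu/2}).$$
If $\delta=0$, let $\tau\to0$. Otherwise take $\tau=\min(t,R,\delta^{2/\mu})$. The right side is then at most $K(\delta+\delta^\theta)\le K\delta^\theta$, because $\delta$ is bounded. ∎

## 4. Removing the mixed quadratic terms

Let $a\in\mathbb R^2$ be fixed and $u\in\mathcal G(\varepsilon)$. The positive density $m=1+a\cdot u$ is conserved, with flux $a\cdot f(u)$. Hence there is a Lipschitz function $Y$ with
$$Y_x=m,\qquad Y_t=-a\cdot f(u).$$
The map $(t,x)\mapsto(t,y)=(t,Y(t,x))$ is bi-Lipschitz.

For a Lipschitz test function $\phi(t,y)$, put $\tilde\phi(t,x)=\phi(t,Y(t,x))$. For any bounded $G,H$, the chain rule gives
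$$\iint(G\tilde\phi_t+H\tilde\phi_x)\,dx\,dt=\iint\Big(\frac Gm\,\phi_t+\Big(H-\frac Gm\,a\cdot f(u)\Big)\phi_y\Big)\,dy\,dt.$$
Take $(G,H)=(u,f(u))$. Then $U=u/m$, as a function of $(t,y)$, solves $U_t+g(U)_y=0$, where
$$g(U)=f(u)-(a\cdot f(u))\,U,\qquad u=\frac U{1-a\cdot U}.$$
Taking $(G,H)=(\eta(u),q(u))$ gives the entropy inequality for the entropy $\eta(u)/m$ of this system. Its Hessian in $U$ at $0$ is $\nabla^2\eta(0)>0$. The bounds (2) hold for $U$, with $\varepsilon$ and $C_0$ multiplied by a constant.

Since $u=U+(a\cdot U)U+O(|U|^3)$,
$$\begin{aligned}g(U)&=f(U)+(a\cdot U)\Lambda U-(a\cdot\Lambda U)U+O(|U|^3)\\&=f(U)+(\Lambda_1-\Lambda_2)\,U_1U_2\,(a_2,-a_1)+O(|U|^3).\end{aligned}$$
So $g$ satisfies (3). We now choose
$$a_1=\frac{\partial_1\partial_2f_2(0)}{\Lambda_1-\Lambda_2},\qquad a_2=\frac{\partial_1\partial_2f_1(0)}{\Lambda_2-\Lambda_1},$$
and obtain
$$\partial_1\partial_2g(0)=0. \tag{4}$$

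## 5. An approximate Kruzhkov inequality

In this section the flux is $g$, and we call the space variable $x$.

The matrix $A(u,v)$ is unchanged when $u$ and $v$ are exchanged, and $g(u)-g(v)=A(u,v)(u-v)$. Its left eigenvectors are
$$l_1=(1,\pi_1),\quad l_2=(\pi_2,1),\qquad \pi_1=\frac{A_{12}}{\lambda_1-A_{22}},\quad \pi_2=\frac{A_{21}}{\lambda_2-A_{11}}.$$
By (4), the linear part of $A_{ij}$ at the origin is $\frac12\partial_j^2g_i(0)(u_j+v_j)$. Hence, for $u,v=O(\kappa)$,
$$\pi_i=O(\kappa),\qquad \partial_{u_i}\pi_i=O(\kappa),\qquad \nabla_v\lambda_i=e_i+O(\kappa). \tag{5}$$
Define
$$\alpha_i=l_i(u,v)\cdot(u-v),\qquad E=|\alpha_1|+|\alpha_2|,\qquad F=\lambda_1|\alpha_1|+\lambda_2|\alpha_2|.$$
Then $E$ is comparable to $|u-v|$, and $|F|\le c_0E$.

**Lemma 3.** *Let $\kappa$ be small and $h>0$. Suppose $\bar u,\bar v$ have compact support, total variation at most $\kappa$, and variation at most $\kappa^2$ on every interval of length $\kappa h$. Evaluate $E,F$ at $(S_t\bar u,S_t\bar v)$. Then for every Lipschitz $\phi$ with $0\le\phi\le1$,*
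$$\int\phi E\,dx\,\Big|_{t=0}^{t=h}-\int_0^h\!\!\int(\phi_tE+\phi_xF)\,dx\,dt\le C\kappa^2\|\bar u-\bar v\|_{L^1}. \tag{6}$$

*Proof.* Let $u,v$ be approximations as in (C), with $\nu\le\kappa$. After an arbitrarily small translation of $v$, their fronts meet at only finitely many points.

Call the four functions $\rho=\max(\pm\alpha_i,0)$ *densities*. Their sum is $E$. At a front $x(t)$ of speed $\xi$, put
$$b_i=(\lambda_i-\xi)\alpha_i,\qquad \gamma=(\lambda_i-\xi)\rho.$$
Superscripts $-$ and $+$ denote left and right traces. Each density satisfies
$$\rho_t+(\lambda_i\rho)_x=\sum_{\rm fronts}[\gamma]\,\delta_{x(t)}. \tag{7}$$
The non-physical fronts contribute $O(\nu)$ to $\sum|[\gamma]|$.

**Step 1: a single front.** At a $k$-front, let $j$ be the other index and put $r=\kappa(|\alpha_j^-|+|\alpha_j^+|)+\nu$. We claim that
$$[\gamma]\le C\sigma(|b_k^-|+r)\quad\text{for each density}, \tag{8}$$
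$$|b_k^-|\le-b_k^-+2\sum_\rho|[\gamma]|+Cr. \tag{9}$$
By symmetry it suffices to consider a 1-front of $u$.

The vector $B=g(u)-g(v)-\xi(u-v)$ satisfies $b_i=l_i\cdot B$ and $[B]=O(\nu\sigma)$. Therefore
$$[b_1]=[\pi_1]B_2^-+O(\nu\sigma),\qquad [b_2]=[\pi_2]B_1^-+O(\nu\sigma).$$
By (5), $[\pi_1]=O(\kappa\sigma)$ and $[\pi_2]=O(\sigma)$. Also $B=(\mathrm{Id}+O(\kappa))\,b$ and $b_2=O(|\alpha_2|)$. Thus
$$|[b_1]|+|[b_2]|\le C\sigma(|b_1^-|+r). \tag{10}$$

Next, (5) gives
$$\lambda_1^\pm-\xi=\lambda_1(u^\pm,v)-\lambda_1(u^\pm,u^\mp)+O(\nu)=-(1+O(\kappa))\,\alpha_1^\mp+O(r),$$
so
$$b_1^\pm=-(1+O(\kappa))\,\alpha_1^-\alpha_1^++O(r|\alpha_1^\pm|). \tag{11}$$

To prove (8) for a density of family $i$, we distinguish four cases.

- If $\alpha_i^-\alpha_i^+\ge0$, then $|[\gamma]|\le|[b_i]|$, and (10) applies.
- If $i=2$ and $\alpha_2$ changes sign, then so does $b_2$, since $\lambda_2^\pm-\xi$ have the same sign. Hence $|[\gamma]|\le|b_2^-|+|b_2^+|=|[b_2]|$, and (10) applies.
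- If $i=1$ and $\alpha_1$ changes sign at a rarefaction, then $|\alpha_1^\pm|\le C\sigma$ and $\sigma\le\nu\le r$. So (11) gives $|b_1^\pm|\le C\sigma r$.
- If $i=1$ and $\alpha_1$ changes sign at a shock, then $[\alpha_1]=-\sigma(1+O(\kappa))$ forces $\alpha_1^->0>\alpha_1^+$ and $|\alpha_1^\pm|\le C\sigma$. So $[\gamma]$ equals $-b_1^-$ or $-b_1^+$. Both are at most $C\sigma r$ by (11).

For (9), suppose first that $\alpha_1^-\alpha_1^+\ge0$. Then (11) gives $b_1^-\le Cr$, which suffices. Otherwise $|b_1^-|=|[\gamma]|$ for the density of family 1 that vanishes on the right.

**Step 2: two bounds.** Define the finite quantities
$$\mathcal E=\int_0^h\sum_{\text{physical fronts}}\sigma(|b_k^-|+r)\,dt,\qquad M=\|u(0)-v(0)\|_{L^1}+\mathcal E+\nu h.$$
By (8), the positive part of the source in (7) has mass at most $CM$. Since $\rho\ge0$, the negative part has mass at most $\|\rho(0)\|_{L^1}+CM$. Hence
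$$\sup_{t\le h}\|\rho(t)\|_{L^1}+\int_0^h\sum_{\rm fronts}|[\gamma]|\,dt\le CM. \tag{12}$$

Also, at every time $t\le h$,
$$\text{the $k$-fronts in any interval of length $\kappa h$ have total strength at most }C\kappa^2. \tag{13}$$
Indeed, $k$-fronts have speed $\Lambda_k+O(\kappa)$. They cannot enter the backward trapezoid below that interval whose sides have speeds $\Lambda_k\pm C\kappa$. Its base has length $O(\kappa h)$, so it carries strength $O(\kappa^2)$. Interactions add $O(\kappa^2)$.

**Step 3: the flux through the fronts.** Fix $k$, and let $\sum'$ run over the $k$-fronts of one of the two solutions. For a density $\rho$ of family $i$, we claim that
$$\Big|\int_0^h{\sum}'\sigma\gamma^\pm\,dt\Big|\le\begin{cases}C\kappa^2M,&i=k,\\ C\kappa M,&i\ne k.\end{cases} \tag{14}$$

Let $x_n(t)$ and $\sigma_n$ be the positions and strengths of these fronts, and set
$$\omega(t,x)={\sum}'\sigma_n\,e^{-|x-x_n(t)|/(\kappa h)}\,\mathbf 1_{x>x_n(t)}.$$
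By (13), $0\le\omega\le C\kappa^2$. Let $\Delta$ bound the difference between $\lambda_i(u,v)$ and the speeds of these fronts. We can take $\Delta=C\kappa$ if $i=k$, and $\Delta=C$ otherwise.

Between interactions, (7) gives
$$\frac d{dt}\int\omega\rho\,dx={\sum}'\sigma\gamma^++O(\kappa^2)\Big(\sum_{\rm fronts}|[\gamma]|+\frac\Delta{\kappa h}\|\rho\|_{L^1}\Big).$$
The integral $\int\omega\rho$ is nonnegative and is initially at most $C\kappa^2M$. By (C) and (12), its upward jumps at interactions total at most $C\kappa^2M$. Integrating in time and using (12), we get
$$-\int_0^h{\sum}'\sigma\gamma^+\,dt\le C(\kappa^2+\kappa\Delta)M.$$
Replacing $\mathbf 1_{x>x_n}$ by $\mathbf 1_{x<x_n}$ gives the same upper bound for $+\int_0^h\sum'\sigma\gamma^-\,dt$. Finally, each $\sigma$ is at most $C\kappa^2$ by (13), so (12) gives
$$\int_0^h{\sum}'\sigma|[\gamma]|\,dt\le C\kappa^2M. \tag{15}$$
These three bounds prove (14).

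**Step 4: absorption.** For $i\ne k$, the factor $\lambda_i-\xi$ has a fixed sign and is bounded away from zero. So (14) gives $\int_0^h\sum'\sigma|\alpha_i^\pm|\,dt\le C\kappa M$, and therefore
$$\int_0^h{\sum}'\sigma r\,dt\le C\kappa^2M+C\nu h.$$

The quantity $b_k^-$ is the difference of the fluxes $\gamma^-$ of the two densities of family $k$. So (14) also gives $|\int_0^h\sum'\sigma b_k^-\,dt|\le C\kappa^2M$.

Multiply (9) by $\sigma$, sum, integrate, and use these two bounds and (15). Adding over both families and both solutions yields
$$\mathcal E\le C\kappa^2M+C\nu h.$$
For small $\kappa$, the term $\mathcal E$ inside $M$ can be absorbed:
$$\mathcal E\le C\kappa^2\|u(0)-v(0)\|_{L^1}+C\nu h.$$
By (7) and (8), the left side of (6) for the approximations is at most $C(\mathcal E+\nu h)$. Let $\nu\to0$. ∎

**Proposition 4.** *Let $U,V$ be entropy solutions for the flux $g$ that satisfy (2). For $0<t_0\le t_1$ and every bounded interval $J$,*
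$$\|U(t_1)-V(t_1)\|_{L^1(J)}\le C(t_1/t_0)^{C\sqrt\varepsilon}\,\|U(t_0)-V(t_0)\|_{L^1(J^{c_0(t_1-t_0)})}.$$

*Proof.* Evaluate $E,F$ at $(U,V)$. We first show that for $0<h\le\sqrt\varepsilon\,t$,
$$\int_JE(t+h)\,dx\le(1+C\varepsilon)\int_{J^{c_0h}}E(t)\,dx. \tag{16}$$

Take a partition of unity by hat functions $\chi_n(x)$, with supports $H_n$ of length $2h$. Let $I_n$ be the interior of $H_n^{c_0h}\cap J^{c_0h}$. These intervals have bounded overlap.

Put $\kappa=C_*\sqrt\varepsilon$, with $C_*$ a large constant. By (2), for $t'\ge t$ the function $U(t')\mathbf 1_{I_n}$ has variation at most $C\sqrt\varepsilon\le\kappa$. On an interval of length $\kappa h$, its variation is at most $3\varepsilon+C_0\kappa\sqrt\varepsilon\le\kappa^2$. The same holds for $V$. So (D) and Lemma 3 apply above each $I_n$, starting at time $t$.

For $t\le t'\le t+h$ and $\zeta>0$, let
$$\phi(t',x)=\min\big\{1,\ \zeta^{-1}\,\mathrm{dist}\big(x,\mathbb R\setminus J^{c_0(t+h-t')}\big)\big\}.$$
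The function $\phi\chi_n$ vanishes outside the region above $I_n$ where (D) identifies $U,V$ with semigroup trajectories. Apply (6) to each $\phi\chi_n$ and sum over $n$. Since $\phi_{t'}+c_0|\phi_x|\le0$ and $|F|\le c_0E$, we obtain
$$\int\phi E\,dx\,\Big|_t^{t+h}\le C\varepsilon\int_{J^{c_0h}}E(t)\,dx.$$
Letting $\zeta\to0$ proves (16).

One passes from $t_0$ to $t_1$ in at most $1+2\varepsilon^{-1/2}\log(t_1/t_0)$ such steps. Multiplying the factors $1+C\varepsilon$ proves the proposition. ∎

## 6. Proof of Theorem 2

Apply §4 to $u$ and $v$, obtaining $Y_u,U$ and $Y_v,V$. Fix $\tau>0$, and put $P=Y_u(\tau,\cdot)$ and $Q=Y_v(\tau,\cdot)$.

Define the particle paths $X_u(t,z)$ by $Y_u(t,X_u(t,z))=P(z)$, and let $\hat u(t,z)=u(t,X_u(t,z))$. Then
$$X_u(\tau,z)=z,\qquad \partial_tX_u=\frac{a\cdot f(\hat u)}{1+a\cdot\hat u},\qquad \partial_zX_u=\frac{1+a\cdot u(\tau,z)}{1+a\cdot\hat u}. \tag{17}$$
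Define $X_v$ and $\hat v$ in the same way, and set
$$D(t,J)=\int_J|\hat u-\hat v|(t,z)\,dz,\qquad \delta(J)=D(\tau,J)=\|u(\tau)-v(\tau)\|_{L^1(J)}.$$
The integrand of $D$ is comparable to $|U(t,P(z))-V(t,Q(z))|$.

We use one elementary inequality. If $\varphi,\psi:I\to I^*$ are bi-Lipschitz maps into an interval $I^*$ and $\varphi'\ge\frac12$, then
$$\int_I|w\circ\varphi-w\circ\psi|\,dz\le4\|\varphi-\psi\|_{L^\infty(I)}\,\mathrm{TV}(w;I^*). \tag{18}$$
This follows from Fubini's theorem, because a given point lies between $\varphi(z)$ and $\psi(z)$ only for $z$ in a set of measure at most $4\|\varphi-\psi\|_\infty$.

**Step 1: the distance along particle paths.** Let $N>1$, to be chosen below, and take $\varepsilon$ so small that the factor $N^{C\sqrt\varepsilon}$ from Proposition 4 is at most $2$. Let $\tau\le t_0\le t_1\le Nt_0$, and write $I'=I^{c_1(t_1-t_0)}$.

Suppose first that $|I|\le t_1$. Since $Q'-P'=a\cdot(v-u)(\tau)$, there is a constant $y_0$ such that $|Q-P-y_0|\le C\delta(I')$ on $I'$. Both $Q$ and $P+y_0$ map $I'$ into one interval of length $O(t_1)$. So (2) and (18) give
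$$\int_{I'}|V(t_j,Q)-V(t_j,P+y_0)|\,dz\le CN\delta(I'),\qquad j=0,1.$$

Apply Proposition 4 to $U$ and $V(\cdot,\cdot+y_0)$ on $P(I)$. Since $P'=1+O(\varepsilon)$, we have $P(I)^{c_0(t_1-t_0)}\subset P(I')$. Hence
$$D(t_1,I)\le C_1\big(D(t_0,I')+N\delta(I')\big), \tag{19}$$
where $C_1\ge2$ is independent of $N$.

A longer interval can be cut into pieces of length between $t_1/2$ and $t_1$, whose enlargements have bounded overlap. After increasing $C_1$, still independently of $N$, (19) therefore holds for all bounded $I$.

Now choose $N=C_1^{1/\beta}$. Iterating (19) $n=\lceil\log_N(t/\tau)\rceil$ times gives
$$D(t,I)\le3NC_1^n\,\delta(I^{c_1(t-\tau)})\le 3NC_1\,(t/\tau)^\beta\,\delta(I^{c_1(t-\tau)}). \tag{20}$$

**Step 2: back to the variable $x$.** Let $t>\tau$ and $\ell=(c-c_1)(t-\tau)$. Between times $\tau$ and $t$, particles move by at most $C\varepsilon(t-\tau)\le\ell$. So $J\subset X_u(t,J^\ell)$.

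Cut $J^\ell$ into intervals $I$ of length between $\ell$ and $2\ell$. For each of them, put $D_I=\sup_{\tau\le t'\le t}D(t',I)$. By (17), at time $t$,
$$\int_I|X_u-X_v|\,dz\le C(t-\tau)D_I,\qquad \int_I|\partial_z(X_u-X_v)|\,dz\le CD_I.$$
Hence $|X_u-X_v|\le CD_I$ on $I$.

Both maps send $I$ into $I^\ell$, where $v(t)$ has variation at most $C$ by (2). Now (18) gives
$$\int_{X_u(t,I)}|u(t)-v(t)|\,dx\le2D(t,I)+2\int_I|v(t,X_u)-v(t,X_v)|\,dz\le CD_I.$$
Bound $D_I$ by (20) and sum over $I$. The intervals $I^{c_1(t-\tau)}$ lie in $J^{c(t-\tau)}$ and have bounded overlap. This proves Theorem 2, and with it Theorem 1. ∎

## Appendix. The local form (D) of small-BV uniqueness

We follow the scheme of [3]. Put $w(t)=u(t)\mathbf 1_I$, which is a Lipschitz curve in $L^1$. By (B), the function
$$t'\mapsto\|S_{t-t'}w(t')-S_tw(0)\|_{L^1(I_t)}$$
is Lipschitz and vanishes at $t'=0$. Its increment over $[t',t'+h]$ is at most $C\|w(t'+h)-S_hw(t')\|_{L^1(I_{t'})}$. So it suffices to show, for almost every $t>0$, that
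$$z(h):=u(t+h)-S_hw(t)\quad\text{is }o(h)\text{ in }L^1(I_t)\text{ as }h\to0.$$

*Near a jump.* By the structure theorem for BV functions, for almost every $t$ each jump $x_0\in I$ of $u(t)$ is an approximate jump of $u$ in the plane, with the same traces [1, Theorem 2.6]. It satisfies the Rankine–Hugoniot and entropy conditions, so it is a Lax shock.

On any interval $|x-x_0|\le Ch$, the function $u(t+h)$ is within $o(h)$ in $L^1$ of this travelling shock, by Lipschitz continuity in time. So is $S_hw(t)$, by (B). Thus $z(h)=o(h)$ in $L^1$ there.

*Elsewhere.* Cover $I_t$ by disjoint cells $H$ of length $h$. Let $\delta_H=\mathrm{TV}(w(t);H^{2c_0h})$, so that $\sum_H\delta_H\le C$. Let $k$ be a value of $w(t)$ on $H$. Over $I$, the function
$$Z(h)=-\int_0^h\big(g(u(t+h'))-g(S_{h'}w(t))\big)\,dh'$$
satisfies $Z(0)=0$, $Z_x=z$ and
$$Z_h+g'(k)Z_x=O\big(|u(t+h)-k|^2+|S_hw(t)-k|^2\big).$$
Integrating along the characteristics of the constant matrix $g'(k)$ and using (A) gives $\|Z(h)\|_{L^1(H)}\le Ch^2\delta_H^2$.

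On an interval of length $\ell$ one has $\|Z_x\|_{L^1}\le C\ell^{-1}\|Z\|_{L^1}+C\ell\,\mathrm{TV}(Z_x)$. Applying this on $n$ equal parts of $H$ gives
$$\|z(h)\|_{L^1(H)}\le Cnh\,\delta_H^2+C\frac hn\,\mathrm{TV}(z(h);H).$$
The cells with $\delta_H\le n^{-2}$ therefore contribute at most $Ch/n$ in total.

For small $h$, every other cell lies within $Ch$ of one of the finitely many jumps of $u(t)$ in $I$ of size at least $n^{-2}/2$. Those cells contribute $o(h)$. Hence
$$\limsup_{h\to0}h^{-1}\|z(h)\|_{L^1(I_t)}\le C/n$$
for every $n$. ∎
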